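\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Eff}{\overline{\mathrm{Eff}}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Effective cycles on the moduli of parabolic bundles]{Effective cycles on the moduli space of rank 2 parabolic vector bundles on a rational curve}
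\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moon and Yoo proved that a moduli space of rank 2 parabolic bundles on an $n$-pointed line has exactly $2^{n-1}$ extremal effective divisors when its Picard number is maximal. We treat cycles of higher codimension. Under the analogous maximality hypothesis, we find $2^{n-1}$ extremal rays in every codimension up to half the dimension, and show that from codimension two on the cone has uncountably many others. We also show that polyhedrality for all general weights holds for divisors and curves, and in no dimension between them.
\end{abstract}

\maketitle

\section{Introduction}

Mori's program for a moduli space starts from its cone of effective divisors. Let $\cM(\vec a)$ be the moduli space of rank 2, degree 0 semistable parabolic bundles on $\PP^1$ with $n\ge5$ parabolic points and weight $\vec a$. For a general weight it is a smooth projective variety of dimension $n-3$. Moon and Yoo showed that if its Picard number takes the maximal value $n+1$, then the cone of effective divisors is polyhedral with exactly $2^{n-1}$ extremal rays (\cite[Theorem 1.1]{MY14}; see also \cite{Muk05,CT06}).

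The theory of divisors has since been carried much further. Finite generation is known in every rank and genus (\cite{MY17,MY18}) and for all classical groups (\cite{ZZ26}), and extremal rays in genus zero are described in \cite{Bel22,BK23}. For $\vec a=(1/2,\dots,1/2)$ and $n$ odd, the cones of divisors and curves are worked out in \cite{AC17}.

Much less is known about cycles of intermediate dimension. For special weights, $\cM(\vec a)$ is the blow-up of $\PP^{n-3}$ at $n$ points. Coskun, Lesieutre and Ottem proved that all cones of effective cycles on this blow-up are polyhedral when the points are very general (\cite{CLO16}). One may ask whether the theorem of Moon and Yoo extends in this way to the other weights.

\subsection{The main results of the paper}

We say that a cone has a \textbf{circular quotient} if a linear map sends it onto the circular cone
\[
\cC=\{y\in\RR^3\;|\;y_1+y_2+y_3\ge\|y\|\}.
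\]
A pseudoeffective cone with a circular quotient has uncountably many extremal rays, and the corresponding cone of effective classes is not closed (Lemma \ref{lem:uncountable}).

Our first theorem keeps the hypothesis of Moon and Yoo, with divisors replaced by cycles of codimension $c$. It holds for every choice of the parabolic points. The loci $Z_{I,c}$ parametrize bundles with a line subbundle of unexpectedly large degree through the parabolic lines indexed by $I$; see Definition \ref{def:Z}.

\begin{theorem}[Proposition \ref{prop:dominant}, Theorems \ref{thm:rays} and \ref{thm:dominant}]\label{thm:A}
Let $1\le c\le(n-3)/2$, and let $\vec a$ be a general weight for which $\dim N^c(\cM(\vec a))$ is maximal. Then the pseudoeffective cone $\Eff^c(\cM(\vec a))$ is independent of $\vec a$, and the following hold.
\begin{enumerate}
\item The loci $Z_{I,c}$, for $I\subset[n]$ with $|I|\equiv c+1 \pmod 2$, span $2^{n-1}$ distinct extremal rays.
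\item If $c\ge2$, the cone has a circular quotient.
\end{enumerate}
\end{theorem}

For $c=1$ the rays in (1) are those of Moon and Yoo. So the cone is polyhedral if and only if $c=1$. For fixed $c$ and large $n$ almost all weights satisfy the hypothesis: by Proposition \ref{prop:dominant}, the others occupy a volume of at most $2^{n-1}(c+1)^n/n!$ in the unit cube.

If $n=2m+3$, then $\cM(1/2,\dots,1/2)$ is the Fano manifold of $(m-1)$-planes in a smooth intersection of two quadrics in $\PP^{2m+2}$, and every such manifold arises this way (\cite{Cas15,AC17}). Theorem \ref{thm:A} applies to it for all $c\le m$. For instance, the cone of surfaces on the Fano fourfold of lines in any smooth intersection of two quadrics in $\PP^6$ has a circular quotient.

The second theorem gives the exact range of dimensions in which the polyhedrality statement of \cite{MY14} is true.

\begin{theorem}[Theorem \ref{thm:range}]\label{thm:B}
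Fix any $n\ge5$ parabolic points and $0\le k\le n-3$. The cone $\Eff_k(\cM(\vec a))$ is polyhedral for every general weight of Picard number $n+1$ if and only if $k\le1$ or $k\ge n-4$. For $n\ge7$ there is one such weight for which all the cones with $2\le k\le n-5$ have circular quotients.
\end{theorem}

Finally we consider equal weights, which can be general only for odd $n$. Here the case studied in \cite{CLO16} is the only exception.

\begin{theorem}[Theorem \ref{thm:equal}]\label{thm:C}
Let $n\ge11$ be odd, and let $\vec a=(a,\dots,a)$ be a general weight of Picard number $n+1$. Then $\Eff^2(\cM(\vec a))$ has a circular quotient, unless $\frac1{n-2}<1-a<\frac1{n-4}$. In that interval $\cM(\vec a)$ is the blow-up of $\PP^{n-3}$ at $n$ points.
\end{theorem}

We do not list all extremal rays, and we do not decide polyhedrality for each individual pair $(\vec a,k)$. In particular, the following case remains open.

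\begin{question}
Let $n$ be odd. Is $\Eff_k(\cM(1/2,\dots,1/2))$ polyhedral for $2\le k<(n-3)/2$?
\end{question}

Several earlier constructions are related to ours. Tschinkel obtained a Fano fourfold with a non-polyhedral cone of surfaces by blowing up a quartic K3 surface in $\PP^4$ (\cite[Example 6.10]{DELV11}). The passage from curves on a threefold to cycles of codimension two appears in \cite{CLO16} and \cite{Ses26}, for blow-ups of $\PP^N$ at $N+6$ or more very general points. He and Yang used an automorphism of a Kummer surface to find infinitely many extremal divisors on the blow-up of $\PP^3$ along six points and fifteen lines (\cite{HY19}). The threefold in Section \ref{sec:six} is a blow-up of theirs.

\subsection{Outline of the proof}

Every $\cM(\vec a)$ with $\vec a$ general is open in one smooth stack $\cP_n$. Under the hypothesis of Theorem \ref{thm:A}, the two have the same cycles of codimension $c$. So every other moduli space gives a degree function on these cycles. Adding the degrees over the moduli spaces that miss $Z_{I,c}$, we get a linear function that cuts out the ray of $Z_{I,c}$.

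The circular cone comes from six points. Each threefold $\cM(\vec a)$ has a polyhedral cone of curves, but the stack $\cP_6$ contains both sides of sixteen flops. Its cone of curves is that of their common resolution, which is a double cover of the blow-up $Y$ of $\PP^3$ at the nodes of a Kummer quartic. Projections from three nodes of the dual quartic give a circular slice of the nef cone of $Y$. Forgetful maps then carry this cone to the projective moduli spaces with $n\ge7$.

\subsection{Structure of the paper}

Section \ref{sec:prelim} compares cycles on the moduli spaces and on the stack. Section \ref{sec:rays} constructs the $2^{n-1}$ rays. Sections \ref{sec:kummer} and \ref{sec:six} treat the Kummer surface and codimension two cycles on the stack. Section \ref{sec:all} completes the proofs of Theorems \ref{thm:A} and \ref{thm:B}, and Section \ref{sec:equal} proves Theorem \ref{thm:C}.

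\subsection*{Notation and conventions}

The ground field is $\CC$, and $p_1,\dots,p_n\in\PP^1$ are arbitrary distinct points. We write $[n]=\{1,\dots,n\}$, and $\sd$ denotes symmetric difference. A set is odd or even according to its cardinality. Weights are rational points of $(0,1)^n$.

The Chow groups $A^c$ and their numerical quotients $N^c$ have real coefficients. Upper indices denote codimension, and lower indices denote dimension. The closure of the cone of effective classes is $\Eff$. If $A$ is an ample divisor on a projective variety, then $\alpha\mapsto A^k\cdot\alpha$ agrees on $\Eff_k$ with a norm (\cite[Theorem 1.4]{FL17}). We use this repeatedly.

\section{Preliminaries on parabolic bundles and their cycles}\label{sec:prelim}

In this section we restate stability in terms of splitting types, and identify the weights for which $N^c$ is largest. The wall and chamber structure goes back to \cite{Bau91,BH95,Muk05}.

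\subsection{The moduli stack}

Consider a rank 2 bundle $E$ on $\PP^1$ with lines $V_i\subset E|_{p_i}$, up to twisting by line bundles. Let $\cP_n$ (resp.\ $\cP_n'$) be the stack of the resulting pointed $\PP^1$-bundles with $\deg E$ even (resp.\ odd). Each is a $(\PP^1)^n$-bundle over a component of the stack of $\mathrm{PGL}_2$-bundles on $\PP^1$. So each is smooth and irreducible of dimension $n-3$. On $\cP_n$ we normalize $\deg E=0$.

The \textbf{gap} of $\cO(s)\oplus\cO(s')$ is $|s-s'|$. For $I\subset[n]$ put
\[
E_I=\ker\Big(E\to\bigoplus_{i\in I}E|_{p_i}/V_i\Big),
\]
and let $e_I$ be the gap of $E_I$. Give $E_I$ the lines $V_i$ for $i\notin I$ and $\ker(E_I|_{p_i}\to E|_{p_i})$ for $i\in I$. This defines the \textbf{elementary transformation} $\el_I$, an automorphism of $\cP_n\sqcup\cP_n'$, and $\el_I\circ\el_J=\el_{I\sd J}$. If $e_I=0$, then $e_{I\sd\{j\}}=1$. If $e_I>0$ and $L\subset E_I$ is the line subbundle of maximal degree, then
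\begin{equation}\label{eq:rule}
e_{I\sd\{j\}}=\begin{cases}e_I+1,&\text{if the $j$-th line of $E_I$ lies in $L$},\\ e_I-1,&\text{otherwise}.\end{cases}
\end{equation}

\begin{definition}\label{def:Z}
For $c\ge1$ and $|I|\equiv c+1\pmod2$, let $Z_{I,c}\subset\cP_n$ be the reduced closed substack where $e_I\ge c+1$. We use the same symbol for its restriction to a moduli space.
\end{definition}

For $e\ge1$, the bundles of gap $e,e+2,\dots$ form an irreducible closed substack of codimension $e-1$ in the stack of $\mathrm{PGL}_2$-bundles. Hence $Z_{I,c}$ is irreducible of codimension $c$.

As in \cite{MY14}, the slope of $E$ is $\mu(E)=\frac12\sum a_i$, and that of a line subbundle is $\mu(L)=\deg L+\sum_{L|_{p_i}=V_i}a_i$. The bundle is stable if $\mu(L)<\mu(E)$ for all $L$, and semistable if the weak inequalities hold. Put
\[
d_I(\vec a)=\sum_{i\in I}(1-a_i)+\sum_{i\notin I}a_i.
\]

\begin{lemma}\label{lem:stability}
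A point of $\cP_n$ is $\vec a$-stable if and only if $e_I<d_I(\vec a)$ for all $I\subset[n]$.
\end{lemma}

\begin{proof}
Let $L\subset E$ be a line subbundle and $I=\{i\;|\;L|_{p_i}=V_i\}$. Then $L\subset E_I$ and $\deg E_I=-|I|$, so
\[
2(\mu(L)-\mu(E))=2\deg L+|I|-d_I(\vec a)\le e_I-d_I(\vec a).
\]
Conversely, given $I$, take $L'\subset E_I$ of maximal degree, and let $L$ be its saturation in $E$. For each $i\in I$, either $L'\to L$ vanishes at $p_i$ or $L|_{p_i}=V_i$. Thus $\mu(L)\ge\deg L'+\sum_{i\in I}a_i$, which gives $2(\mu(L)-\mu(E))\ge e_I-d_I(\vec a)$.
\end{proof}

The \textbf{walls} are the hyperplanes $d_I=c+1$ with $c\in\ZZ$ and $|I|\equiv c+1\pmod 2$. A weight is \textbf{general} if stable bundles exist and all semistable bundles are stable. Equivalently, it lies on no wall and $d_I(\vec a)>1$ for all odd $I$. A stable point of $\cP_n$ has no automorphisms. So for a general weight the smooth projective variety $\cM(\vec a)$ is the open substack
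\begin{equation}\label{eq:open}
\cM(\vec a)=\cP_n\setminus\bigcup_{d_I(\vec a)<c+1}Z_{I,c}.
\end{equation}
For even $J$, the map $\el_J$ identifies $\cM(\vec a)$ with the moduli space in which $a_j$ is replaced by $1-a_j$ for all $j\in J$.

\subsection{Wall crossing and Bauer's models}\label{ssec:bauer}

Any two general weights are joined by a sequence of crossings of single walls $d_I=c+1$ with $1\le c\le n-3$. When $d_I$ decreases through $c+1$, the subvariety $Z_{I,c}\cong\PP^{n-3-c}$ is replaced by $Z_{[n]\setminus I,\,n-2-c}\cong\PP^{c-1}$. The blow-ups of the two moduli spaces along these subvarieties coincide, and the exceptional divisor is their product (\cite{BH95}, \cite[Section 7]{Tha96}, \cite[Section 2.3]{MY14}).

Let $\Pi_n\subset\cP_n'$ be the open locus where $E=\cO\oplus\cO(1)$, no $V_i$ lies in $\cO(1)$, and no subbundle $\cO$ contains all the $V_i$. Writing $V_i=\langle(1,z_i)\rangle$, we get
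\[
\Pi_n=\PP\Big(\bigoplus_i\cO(1)|_{p_i}\Big/H^0(\cO(1))\Big)\cong\PP^{n-3}.
\]
The coordinate vectors give points $P_1,\dots,P_n\in\Pi_n$. They are in linearly general position, since a nonzero section of $\cO(1)$ has only one zero. Forgetting $V_h$ is the projection $\Pi_n\dashrightarrow\Pi_{n-1}$ from $P_h$.

Let $\vec a_h(b)$ be the weight with $h$-th entry $1-b$ and all other entries $b$. Then
\begin{equation}\label{eq:sym}
d_{J\sd\{h\}}(\vec a_h(b))=|J|+(n-2|J|)b.
\end{equation}

\begin{proposition}[\cite{Bau91,Muk05}]\label{prop:bauer}
If $\frac1n<b<\frac1{n-2}$, then $\el_{\{h\}}$ identifies $\cM(\vec a_h(b))$ with $\Pi_n$. If $n\ge6$ and $\frac1{n-2}<b<\frac1{n-4}$, it identifies $\cM(\vec a_h(b))$ with an open substack $X_n\subset\cP_n'$, which is the blow-up of $\Pi_n$ at $P_1,\dots,P_n$. The exceptional divisor $B_j$ over $P_j$ is the locus $e_{\{j\}}\ge2$.
\end{proposition}

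By \eqref{eq:open} and \eqref{eq:sym}, the complement of $X_n$ in $\cP_n'$ has codimension at least two.

\subsection{Cycles and dominant weights}

We define $A^c(\cP_n)$ as $A^c$ of any open substack of finite type whose complement has codimension greater than $c$. Such a substack is a quotient stack, so the localization sequence, flat pull-back, representable proper push-forward and the projection formula are available (\cite{EG98}). A class is effective if it is a nonnegative combination of integral closed substacks.

\begin{lemma}\label{lem:chow}
For a general weight, $A^c(\cM(\vec a))=N^c(\cM(\vec a))$.
\end{lemma}

\begin{proof}
The cycle map $A^*\to H^*(-,\RR)$ is bijective for $\Pi_n$. By the blow-up formulas, it is bijective for a smooth projective variety if and only if it is bijective for the blow-up along a projective space. So it is bijective for $\cM(\vec a)$, by wall crossing. Now apply Poincar\'e duality.
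\end{proof}

\begin{lemma}\label{lem:degree}
Let $M,M'$ be smooth projective varieties with a common dense open subset $U$, and let $A$ be ample on $M$. There is an ample $A'$ on $M'$ with the following property. If $S\subset M$ and $S'\subset M'$ are the closures of a $k$-dimensional subvariety of $U$, then $A^k\cdot S\le A'^k\cdot S'$.
\end{lemma}

\begin{proof}
We may take $A$ very ample. Extend $A|_U$ to a divisor $A''$ on $M'$. After adding a divisor supported on $M'\setminus U$, all sections of $A$ extend to sections of $A''$. Choose $A'$ ample with $A'-A''$ base point free. For $m\gg0$, the space $H^0(S,mA)$ is spanned by monomials in the sections of $A$. So it embeds in $H^0(S',mA'')$, and hence in $H^0(S',mA')$. Compare the growth of the dimensions.
\end{proof}

\begin{definition}
A general weight $\vec a$ is \textbf{$c$-dominant} if $d_I(\vec a)>c+1$ whenever $|I|\equiv c+1\pmod 2$.
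\end{definition}

For such a weight, $d_I(\vec a)>d_{I\sd\{1\}}(\vec a)-1>c$ for the sets $I$ of the other parity. So by \eqref{eq:open}, a general weight is $c$-dominant exactly when the complement of $\cM(\vec a)$ has codimension greater than $c$. Since $d_I(1/2,\dots,1/2)=n/2$, such weights exist if $c\le(n-3)/2$.

\begin{proposition}\label{prop:dominant}
Let $\vec a$ be $c$-dominant and let $\vec b$ be general.
\begin{enumerate}
\item We have $N^c(\cM(\vec a))=A^c(\cP_n)$ and $\Eff^c(\cM(\vec a))=\Eff^c(\cP_n)$.
\item The restriction $N^c(\cM(\vec a))=A^c(\cP_n)\to N^c(\cM(\vec b))$ is surjective, and it maps $\Eff^c(\cM(\vec a))$ onto $\Eff^c(\cM(\vec b))$.
\item It is injective if and only if $\vec b$ is $c$-dominant.
\end{enumerate}
In particular, for $1\le c\le(n-3)/2$ the $c$-dominant weights are the general weights that maximize $\dim N^c$.
\end{proposition}

\begin{proof}
Item (1) and the surjectivity follow from the localization sequence and Lemma \ref{lem:chow}. Restriction preserves effective classes. Let $\beta$ be a limit of classes of effective cycles $\beta_m$ on $\cM(\vec b)$. Every component of $\beta_m$ meets $\cM(\vec a)$. So taking closures gives effective cycles $\alpha_m$ on $\cM(\vec a)$ that restrict to $\beta_m$. Their degrees are bounded by Lemma \ref{lem:degree}, so a subsequence converges to a pseudoeffective preimage of $\beta$. This proves (2).

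If $\vec b$ is $c$-dominant, the restriction is bijective by (1). Otherwise some $Z_{I,c}$ misses $\cM(\vec b)$. It meets the projective variety $\cM(\vec a)$, so its class is a nonzero element of the kernel.
\end{proof}

\section{Extremal rays in arbitrary codimension}\label{sec:rays}

The main result of this section is the first part of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:rays}
Let $c\ge1$ and let $\vec a$ be $c$-dominant. The $2^{n-1}$ subvarieties $Z_{I,c}$ span distinct extremal rays of $\Eff^c(\cM(\vec a))$. An effective cycle whose class lies on the ray of $Z_{I,c}$ is a multiple of $Z_{I,c}$.
\end{theorem}

The proof needs enough moduli spaces that miss $Z_{I,c}$. The next lemma is a variant of the fact that an indecomposable parabolic bundle is stable for some weight (\cite{LS15}).

\begin{lemma}\label{lem:cover}
Let $E\in\cM(\vec a)\setminus Z_{I,c}$. There is a general weight $\vec b$ with $E\in\cM(\vec b)$ and $d_I(\vec b)<c+1$.
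\end{lemma}

\begin{proof}
Suppose that $e_J>0$ for some $J$. If all $n$ lines of $E_J$ lay in its maximal subbundle, we would have $e_{[n]\setminus J}=e_J+n>d_{[n]\setminus J}(\vec a)$, contrary to stability. So by \eqref{eq:rule}, $e_{J\sd\{j\}}=e_J-1$ for some $j$. Starting from $I$ and repeating this step, we find $J$ with $e_J=0$ and $|I\sd J|\le e_I\le c-1$.

Let $v\in\{0,1\}^n$ be the indicator vector of this $J$. For every $J'$ we have $e_{J'}\le|J\sd J'|=d_{J'}(v)$ and $e_{J'}<d_{J'}(\vec a)$. The functions $d_{J'}$ are affine, so $E$ is stable for $(1-s)v+s\vec a$ whenever $0<s\le1$. For small $s$ this weight has $d_I<c+1$. Both conditions are open, so we may perturb it to a general weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
Put $k=n-3-c$ and $Z=Z_{I,c}$, and fix an ample $A$ on $\cM(\vec a)$. Choose a weight $\vec b$ in each of the finitely many chambers of general weights with $d_I<c+1$. Choose an ample $A_{\vec b}$ on $\cM(\vec b)$ as in Lemma \ref{lem:degree}. By Proposition \ref{prop:dominant},
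\[
\nu(\alpha)=\sum_{\vec b}A_{\vec b}^k\cdot\alpha|_{\cM(\vec b)}
\]
is a linear function on $N^c(\cM(\vec a))$, and each summand is nonnegative on effective classes. We have $\nu(Z)=0$. Any other subvariety $S$ of codimension $c$ meets some $\cM(\vec b)$ by Lemma \ref{lem:cover}, so $\nu(S)\ge A^k\cdot S$. This gives the last assertion.

Let $\alpha$ be pseudoeffective with $\nu(\alpha)=0$. Write $\alpha=\lim(t_mZ+\gamma_m)$, where $t_m\ge0$ and $\gamma_m$ is effective and does not have $Z$ as a component. Then $A^k\cdot\gamma_m\le\nu(\gamma_m)\to0$, so $\gamma_m\to0$. Thus the face $\nu=0$ is the ray of $Z$.

It remains to see that $Z_{I,c}\ne Z_{I',c}$ for $I\ne I'$. Take $E_I$ of gap $c+1$. Choose its lines at the points of $I\sd I'$ one at a time, so that each successive elementary transformation lowers the gap whenever the gap is positive. The resulting point of $Z_{I,c}$ has $e_{I'}\le\max(c-1,1)<c+1$.
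\end{proof}

\section{A circular cone from the Kummer surface}\label{sec:kummer}

We recall the classical facts that we need (\cite{Hud05}, \cite[Section 10.3]{Dol12}). A Kummer quartic $K\subset\PP^3$ has sixteen nodes, and its minimal resolution $R$ is a K3 surface. Let $H$ be the hyperplane class and $C_1,\dots,C_{16}\subset R$ the exceptional curves. Sixteen planes, the \textbf{tropes}, touch $K$ along conics. Each trope contains six nodes, and each node lies on six tropes. We identify a trope $\alpha$ with its set of nodes. The strict transform $T_\alpha$ of its conic satisfies
\begin{equation}\label{eq:trope}
2T_\alpha=H-\sum_{j\in\alpha}C_j.
\end{equation}
The dual surface $K^\vee$ is again a Kummer quartic. The Gauss map $R\to K^\vee$ is its minimal resolution, with exceptional curves $T_\alpha$ and hyperplane class $H'=3H-\sum_jC_j$.

The cone dual to $\cC$ is
\[
\cC^\vee=\{t\in\RR^3\;|\;t_1+t_2+t_3\ge\sqrt2\,\|t\|\}\subset\RR_{\ge0}^3.
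\]
The involutions in the next proof are classical (see \cite{Keu97}), and the reflection argument is the one known for K3 surfaces in $(\PP^1)^3$ (see \cite{CO15}). We make no assumption on the Picard number of $R$.

\begin{lemma}\label{lem:k3}
Choose any three nodes and put $r_i=H-2C_i$ for $i=1,2,3$. Then $\sum t_ir_i$ is nef on $R$ for all $t\in\cC^\vee$.
\end{lemma}

\begin{proof}
First, $K$ contains no line. If $\ell\subset R$ were the strict transform of one, then $2T_\alpha\cdot\ell=1-\sum_{j\in\alpha}C_j\cdot\ell$ would be even and nonnegative, hence zero. Summing over $\alpha$ gives $6\sum_jC_j\cdot\ell=16$, which is impossible.

So the line through two nodes meets $K$ with multiplicity exactly two at each of them, and nowhere else. The planes through this line give a pencil in $|H-C_i-C_j|$ without fixed components. Therefore $r_i+r_j=2(H-C_i-C_j)$ is nef.

Projection from the $i$-th node is a morphism $\phi_i:R\to\PP^2$ of degree two, given by $H-C_i$. Its covering involution $\iota_i$ is biregular because $R$ is a K3 surface. By the previous paragraph, the contracted curves are the $C_j$ with $j\ne i$. Each of them is a whole set-theoretic fiber, and its image is not on the conic $\phi_i(C_i)$. It follows that $\iota_i^*$ fixes $H-C_i$ and these $C_j$, and that $C_i+\iota_i^*C_i=2(H-C_i)$. Hence
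\[
\iota_i^*r_i=-r_i,\qquad\iota_i^*r_j=r_j+2r_i\quad(j\ne i).
\]

We have $r_i^2=-4$ and $r_i\cdot r_j=4$. So the span of the $r_i$ has signature $(1,2)$, its closed positive cone is $\{\sum t_ir_i\;|\;t\in\cC^\vee\}$, and $\iota_i^*$ acts on it as the reflection in $r_i^\perp$. The three isotropic classes $r_i+r_j$ are the vertices of an ideal triangle in the associated hyperbolic plane, with sides $r_1^\perp,r_2^\perp,r_3^\perp$. The images of an ideal triangle under the group generated by the reflections in its sides cover the plane. Since the triangle consists of nef classes, so does the whole positive cone.
\end{proof}

\begin{proposition}\label{prop:Y}
Let $Y$ be the blow-up of $\PP^3$ at the nodes of a Kummer quartic. Then $\Eff_1(Y)$ has a circular quotient.
\end{proposition}

\begin{proof}
Let $G_j$ be the exceptional planes. The strict transform of $K$ is $R$, and its class is $4H-2\sum G_j$. Choose three tropes $\alpha_1,\alpha_2,\alpha_3$ and put
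\begin{equation}\label{eq:D}
D_i=2H-\sum_{j\notin\alpha_i}G_j=\frac12R+\sum_{j\in\alpha_i}G_j.
\end{equation}
Define $\lambda:N_1(Y)\to\RR^3$ by $\lambda(\gamma)=(D_i\cdot\gamma)_i$. By \eqref{eq:trope}, $D_i|_R=H'-2T_{\alpha_i}$. These are the classes of Lemma \ref{lem:k3} for the quartic $K^\vee$.

Let $t\in\cC^\vee$ and $D_t=\sum t_iD_i$. Then $D_t$ is nonnegative on curves in $R$, by Lemma \ref{lem:k3}. Since all $t_i\ge0$, it is nonnegative on curves in the $G_j$ by the first expression in \eqref{eq:D}, and on all remaining curves by the second. So $D_t$ is nef, and $\lambda(\Eff_1(Y))\subset\cC$.

Conversely, the nef class $D_t|_R$ is a pseudoeffective curve class on $R$, and hence on $Y$. Its image under $\lambda$ is $4y$, where $y_i=s-2t_i$ and $s=t_1+t_2+t_3$. Since $\sum y_i=s$ and $\|y\|^2=4\|t\|^2-s^2$, the invertible map $t\mapsto y$ sends $\cC^\vee$ onto $\cC$.
\end{proof}

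\section{Cycles of codimension two on the moduli stack}\label{sec:six}

In this section we find the cone of Proposition \ref{prop:Y} as a quotient of $\Eff^2(\cP_n)$, first for $n=6$ and then for all larger $n$.

\subsection{Six points}

Let $X=X_6$, the blow-up of $\PP^3$ at $P_1,\dots,P_6$. Let $\Gamma_1,\dots,\Gamma_{16}\subset X$ be the strict transforms of the fifteen lines $P_iP_j$ and of the twisted cubic through the six points. These curves are pairwise disjoint. Let $\widetilde X$ be the blow-up of $X$ along them, with exceptional divisors $Q_j$.

\begin{lemma}\label{lem:flop}
There is an isomorphism $A^2(\cP_6)\cong N_1(\widetilde X)$ that identifies the cones of effective classes.
\end{lemma}

\begin{proof}
We identify $\cP_6$ with $\cP_6'$ by $\el_{\{1\}}$. Then $X=\cM(\vec a_1(1/3))$. Put $X^+=\cM(\vec a_1(2/3))$. The values of \eqref{eq:sym} at these two weights are $2+|J|/3$ and $4-|J|/3$. So exactly sixteen walls separate them. Crossing these removes the irreducible curves $\{e_J\ge3\}$ with $|J|=4,6$, and inserts those with $|J|=2,0$.

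The removed curves are the $\Gamma_j$. Indeed, on the line $P_iP_j$ we may take $z_l=0$ for $l\in J=[6]\setminus\{i,j\}$. Then $\cO\subset E_J$ and $\deg E_J=-3$, so $e_J\ge3$. Next choose an affine coordinate $x$ in which all $p_l$ are finite. The twisted cubic is parametrized by $z_l=1/(p_l-s)$. The map $(x-s,1):\cO(-1)\to\cO\oplus\cO(1)$ then factors through $E_{[6]}$, which has degree $-5$. So $e_{[6]}\ge3$.

Crossing the walls one at a time, we conclude that $\widetilde X$ is also the blow-up of $X^+$ along sixteen disjoint curves $\Gamma_j^+$, and that $Q_j=\Gamma_j\times\Gamma_j^+$. The union $U=X\cup X^+$ is a non-separated scheme, open in $\cP_6$. The components of codimension two of $\cP_6\setminus X$ are the loci $\{e_J\ge3\}$ with $|J|=0,2$, and each of them meets $X^+$. Hence $\cP_6\setminus U$ has codimension at least three, and $A^2(\cP_6)=A_1(U)$.

For a 1-cycle $\gamma$ on $\widetilde X$, the push-forwards to $X$ and to $X^+$ agree on $X\cap X^+$. They glue to a cycle $q(\gamma)$ on $U$. The map $q$ is surjective on cycles and on effective cycles, since the two rulings of $Q_j$ map to $\Gamma_j$ and $\Gamma_j^+$. Its kernel consists of the cycles on $\bigcup Q_j$ of bidegree $(0,0)$ on each $Q_j$, and these are rationally trivial. Principal divisors on $Q_j$ map to zero. The other surfaces in $\widetilde X$ correspond bijectively and birationally to the surfaces in $U$. On each of them, $q$ sends the divisor of a rational function to the divisor of the same function, as one checks on $X$ and on $X^+$. So $q$ induces $A_1(\widetilde X)\cong A_1(U)$. Finally $A_1(\widetilde X)=N_1(\widetilde X)$, as in Lemma \ref{lem:chow}.
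\end{proof}

\begin{proposition}\label{prop:six}
There is a linear map $\Lambda_6:A^2(\cP_6)\to\RR^3$ with $\Lambda_6(\Eff^2(\cP_6))=\cC$.
\end{proposition}

\begin{proof}
We use the classical relation between the Weddle and Kummer surfaces (\cite[Chapter XV]{Hud05}; see \cite{HL19} for an account in terms of parabolic bundles). The quadrics through six points in linearly general position define a morphism $X\to\PP^3$ of degree two. Its branch surface is a Kummer quartic $K$. It contracts exactly the curves $\Gamma_j$, and their images are the sixteen nodes of $K$.

So $X$ is a small resolution of the double cover of $\PP^3$ branched along $K$, whose singularities are sixteen ordinary double points. Thus $\widetilde X$ is the blow-up of these points. This blow-up is the double cover $\psi:\widetilde X\to Y$ branched along $R$. Since $\psi$ is finite and flat, $\psi_*$ and $\psi^*$ preserve effective classes and $\psi_*\psi^*=2$. Hence $\psi_*\Eff_1(\widetilde X)=\Eff_1(Y)$. Apply Lemma \ref{lem:flop} and Proposition \ref{prop:Y}.
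\end{proof}

\subsection{More points}

Let $f:\cP_n\to\cP_6$ forget all lines but the first six.

\begin{proposition}\label{prop:codimtwo}
For $n\ge7$ there is a linear map $\Lambda_n:A^2(\cP_n)\to\RR^3$ with $\Lambda_n(\Eff^2(\cP_n))=\cC$ and $\Lambda_n\circ f^*=\Lambda_6$.
\end{proposition}

\begin{proof}
Forgetting the last line is a $\PP^1$-bundle $\pi:\cP_n\to\cP_{n-1}$. As $n\ge7$, there is a 2-dominant weight $\vec a$. Take a very ample divisor $A$ on $\cM(\vec a)$, and extend the members of $|A|$ to $\cP_n$ by closure. A general fiber of $\pi$ lies in $\cM(\vec a)$, so $A$ has degree $\delta>0$ on the fibers. Define
\[
\rho:A^2(\cP_n)\to A^2(\cP_{n-1}),\qquad\rho(\alpha)=\delta^{-1}\pi_*(A\cdot\alpha).
\]
An integral substack of codimension two meets $\cM(\vec a)$, so a general member of $|A|$ does not contain it. Thus $\rho$ preserves effective classes. So does $\pi^*$, and $\rho\circ\pi^*$ is the identity by the projection formula. Now put $\Lambda_n=\Lambda_{n-1}\circ\rho$ and use induction.
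\end{proof}

\section{The effective cones of the moduli spaces}\label{sec:all}

We now return to the projective moduli spaces and to cycles of every dimension.

\begin{lemma}\label{lem:uncountable}
Let $M$ be a smooth projective variety such that $\Eff_k(M)$ has a circular quotient. Then $\Eff_k(M)$ has uncountably many extremal rays, and not every pseudoeffective class is effective.
\end{lemma}

\begin{proof}
The preimage in $\Eff_k(M)$ of a boundary ray of $\cC$ is a closed face. It contains no line, so it is generated by its extremal rays, and one of these maps onto the given ray. This gives uncountably many extremal rays. An extremal ray that contains a nonzero effective class contains the class of a subvariety, and there are only countably many such classes.
\end{proof}

\begin{theorem}\label{thm:range}
Let $n\ge5$. If $k\le1$ or $k\ge n-4$, then $\Eff_k(\cM(\vec a))$ is polyhedral for every general weight. Let $n\ge7$ and
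\[
\vec w=(\underbrace{1/2,\dots,1/2}_{7},\epsilon,\dots,\epsilon),\qquad0<\epsilon<\frac1{2n}.
\]
Then $\vec w$ is general, $\cM(\vec w)$ has Picard number $n+1$, and $\Eff_k(\cM(\vec w))$ has a circular quotient for all $2\le k\le n-5$.
\end{theorem}

\begin{proof}
The first assertion is known, because $\cM(\vec a)$ is a Mori dream space (\cite[Lemma 7.1]{MY14}).

For seven points, the weight $(1/2,\dots,1/2)$ is general and 2-dominant. Let $F$ be its moduli space. By Propositions \ref{prop:dominant} and \ref{prop:codimtwo}, the cone $\Eff_2(F)=\Eff^2(\cP_7)$ has a circular quotient.

The number $2(\mu(L)-\mu(E))$ computed from the first seven weights lies in $\frac12+\ZZ$. The remaining weights change it by less than $1/2$. So $\vec w$ is general, and a bundle is $\vec w$-stable exactly when its image in $\cP_7$ lies in $F$. Thus there is a smooth morphism $g:\cM(\vec w)\to F$ with fibers $(\PP^1)^{n-7}$. Also $d_I(\vec w)\ge7/2$ for all $I$. So $\vec w$ is 1-dominant, and the Picard number has its maximal value $n+1$.

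Let $A$ be ample on $\cM(\vec w)$, and let $2\le k\le n-5$. The maps
\[
N_2(F)\longrightarrow N_k(\cM(\vec w))\longrightarrow N_2(F),\qquad
\beta\mapsto A^{n-5-k}\cdot g^*\beta,\quad\alpha\mapsto g_*(A^{k-2}\cdot\alpha),
\]
preserve pseudoeffective classes. Their composite is multiplication by the degree of a fiber, which is positive. So the second one maps $\Eff_k(\cM(\vec w))$ onto $\Eff_2(F)$.
\end{proof}

\begin{theorem}\label{thm:dominant}
Let $2\le c\le(n-3)/2$ and let $\vec a$ be $c$-dominant. Then $\Eff^c(\cM(\vec a))$ has a circular quotient.
\end{theorem}

\begin{proof}
Here $n\ge7$ and $2\le n-3-c\le n-5$. By Proposition \ref{prop:dominant}, the cone maps onto $\Eff^c(\cM(\vec w))$. Apply Theorem \ref{thm:range}.
\end{proof}

\section{Equal weights}\label{sec:equal}

Theorem \ref{thm:dominant} does not cover the blow-up of $(\PP^1)^n/\!/\mathrm{SL}_2$ at a point, which is the model on which Moon and Yoo compute. There the loci $Z_j:=Z_{\{j\},2}$ are unstable. In this section we correct $\Lambda_n$ so that it vanishes on them.

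\begin{proposition}\label{prop:correction}
Let $n\ge11$. Let $\vec a$ be a 1-dominant weight with $d_I(\vec a)>3$ for all odd $I$ with $|I|\ge3$. Then $\Eff^2(\cM(\vec a))$ has a circular quotient.
\end{proposition}

For $i\ge7$, let $\sigma_i:\cP_n\to\cP_{n-1}'$ be the $\PP^1$-bundle that applies $\el_{\{i\}}$ and then forgets the $i$-th line. By Proposition \ref{prop:bauer}, the group $A^1(\cP'_{n-1})=N^1(X_{n-1})$ has a basis formed by the hyperplane class $H$ and the $B_j$ with $j\ne i$. The preimage under $\sigma_i$ of the closure of $B_j$ is $Z_{\{i,j\},1}$. For $\alpha\in A^2(\cP_n)$ write
\[
\sigma_{i*}\alpha=\delta_i(\alpha)H-\sum_{j\ne i}m_{ij}(\alpha)B_j.
\]
Each $\delta_i$ is nonnegative on effective classes. For every $j\in[n]$ fix an index $i(j)\ge7$ different from $j$, and put
\[
\nu=\sum_{i\ge7}\delta_i,\qquad\ell_j=-m_{i(j),j}.
\]

\begin{lemma}\label{lem:bound}
Let $n\ge11$.
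\begin{enumerate}
\item We have $\nu(Z_j)=0$, $\ell_j(Z_j)=1$, and $\ell_j(Z_{j'})=0$ for $j'\ne j$.
\item There is a constant $\kappa$ such that $|\ell_j(S)|\le\kappa\,\nu(S)$ for all $j$ and all integral closed substacks $S\subset\cP_n$ of codimension two other than $Z_1,\dots,Z_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The locus $Z_i$ is a union of fibers of $\sigma_i$, so $\sigma_{i*}Z_i=0$. For $j\ne i$ we have $Z_j\subset Z_{\{i,j\},1}$. Over a general point of $B_j$, exactly one choice of the $i$-th line gives $e_{\{j\}}=3$, by \eqref{eq:rule}. So $\sigma_{i*}Z_j=B_j$, and (1) follows.

For (2), put $i=i(j)$. If $S\not\subset Z_{\{i,j\},1}$, then $\sigma_{i*}S$ is a nonnegative multiple of a prime divisor other than $B_j$. The multiplicity of a hypersurface at a point is at most its degree, so $0\le m_{ij}(S)\le\delta_i(S)\le\nu(S)$.

Now let $S\subset Z_{\{i,j\},1}$, and let $E$ be a general point of $S$. Its gap is 0 or 2, since larger gaps occur in codimension three. Suppose that $E=\cO(1)\oplus\cO(-1)$. As $S\ne Z_i,Z_j$, neither $V_i$ nor $V_j$ lies in $\cO(1)$. Then $E_{\{i,j\}}$ is an extension of $\cO(-1)$ by $\cO(-1)$, contradicting $e_{\{i,j\}}\ge2$.

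So $E$ is trivial, and its lines are points $x_1,\dots,x_n\in\PP^1$ with $x_i=x_j$. They take at least $n-2$ distinct values because $S$ has codimension two. Hence at most four indices are involved in coincidences. Since $n-6\ge5$, there is an $h\ge7$ such that $x_h$ differs from all the other points. Then $e_\emptyset=0$ and $e_{\{h,l\}}=0$ for all $l\ne h$. So $E_{\{h\}}$ has gap one, and none of its lines lies in its maximal subbundle. The remaining condition in the definition of $\Pi_n$ fails only in codimension $n-2$. Therefore $S'=\el_{\{h\}}(S)\cap\Pi_n$ is nonempty.

On $S'$ we have $e_{\{h,i,j\}}\ge2$, which says that $(z_h,z_i,z_j)$ comes from a section of $\cO(1)$. So $S'$ lies in the hyperplane spanned by the $P_l$ with $l\ne h,i,j$. This hyperplane misses $P_h$. As $\sigma_h$ corresponds to the projection from $P_h$, we get $\deg S'=\delta_h(S)\le\nu(S)$.

By Lemma \ref{lem:degree}, the degree of $S$ on a fixed 2-dominant moduli space is at most a constant times $\deg S'$. The constant can be chosen to work for all $h$. That degree is the value of a norm on the class of $S$, so it bounds $|\ell_j(S)|$ up to a constant.
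\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:correction}]
Choose an even set $J\supset\{7,\dots,n\}$, and put $f'=f\circ\el_J$ and $\Lambda=\Lambda_n\circ(\el_J)_*$. Then $\Lambda$ maps effective classes into $\cC$, and $\Lambda\circ f'^*=\Lambda_6$. The map $f'$ factors through every $\sigma_i$, so $\sigma_{i*}f'^*=0$. Hence $\nu$ and all $\ell_j$ vanish on the image of $f'^*$. For $\kappa'>0$ define
\[
\Lambda'(\alpha)=\Lambda(\alpha)+\Big(\kappa'\nu(\alpha)\,(1,1,1)-\sum_j\ell_j(\alpha)\Lambda(Z_j)\Big).
\]
Then $\Lambda'\circ f'^*=\Lambda_6$, and $\Lambda'(Z_j)=0$ by Lemma \ref{lem:bound}(1). The vector $(1,1,1)$ is interior to $\cC$. So by Lemma \ref{lem:bound}(2), we can choose $\kappa'$ such that the term in parentheses lies in $\cC$ for every integral $S$ other than the $Z_j$. Thus $\Lambda'$ maps all effective classes into $\cC$.

By the hypothesis and \eqref{eq:open}, $N^2(\cM(\vec a))$ is the quotient of $A^2(\cP_n)$ by the span of some of the $Z_j$. So $\Lambda'$ descends to it and maps $\Eff^2(\cM(\vec a))$ into $\cC$. The image contains $\Lambda'(f'^*\Eff^2(\cP_6))=\cC$.
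\end{proof}

\begin{theorem}\label{thm:equal}
Let $n\ge11$ be odd, and let $\vec a=(a,\dots,a)$ be a general weight of Picard number $n+1$. If $\frac1{n-2}<1-a<\frac1{n-4}$, then $\cM(\vec a)\cong X_n$. Otherwise $\Eff^2(\cM(\vec a))$ has a circular quotient. For very general parabolic points, all the cones $\Eff_k(\cM(\vec a))$ are therefore polyhedral if and only if $\frac1{n-2}<1-a<\frac1{n-4}$.
\end{theorem}

\begin{proof}
The weight is 1-dominant by Proposition \ref{prop:dominant}. If $a\le1/2$ and $|I|\ge3$, then $d_I(\vec a)\ge3+(n-6)a>3$, and Proposition \ref{prop:correction} applies.

Let $b=1-a<1/2$. Since $n$ is odd, $\el_{[n]\setminus\{1\}}$ identifies $\cM(\vec a)$ with $\cM(\vec a_1(b))$. By \eqref{eq:sym}, 1-dominance gives $b>\frac1{n-2}$, and generality gives $b\ne\frac1{n-4}$. If $b>\frac1{n-4}$, then \eqref{eq:sym} shows that $d_I(\vec a_1(b))>3$ for every odd $I\ne\{1\}$. So Proposition \ref{prop:correction} applies again. If $b<\frac1{n-4}$, the moduli space is $X_n$ by Proposition \ref{prop:bauer}.

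Every set of $n$ linearly general points of $\PP^{n-3}$ arises from some parabolic points, by Gale duality. So the $P_i$ are very general when the $p_i$ are. In that case all the cones of $X_n$ are polyhedral by \cite{CLO16}.
\end{proof}

\begin{thebibliography}{DELV11}

\bibitem[AC17]{AC17} C. Araujo and C. Casagrande, \emph{On the Fano variety of linear spaces contained in two odd-dimensional quadrics}, Geom. Topol. 21 (2017).

\bibitem[Bau91]{Bau91} S. Bauer, \emph{Parabolic bundles, elliptic surfaces and $SU(2)$-representation spaces of genus zero Fuchsian groups}, Math. Ann. 290 (1991).

\bibitem[Bel22]{Bel22} P. Belkale, \emph{Rigid local systems and the multiplicative eigenvalue problem}, Ann. of Math. 195 (2022).

\bibitem[BK23]{BK23} P. Belkale and J. Kiers, \emph{Vertices in multiplicative eigenvalue problem for arbitrary groups}, arXiv:2306.16676.

\bibitem[BH95]{BH95} H. Boden and Y. Hu, \emph{Variations of moduli of parabolic bundles}, Math. Ann. 301 (1995).

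\bibitem[CO15]{CO15} S. Cantat and K. Oguiso, \emph{Birational automorphism groups and the movable cone theorem for Calabi--Yau manifolds of Wehler type via universal Coxeter groups}, Amer. J. Math. 137 (2015).

\bibitem[Cas15]{Cas15} C. Casagrande, \emph{Rank 2 quasiparabolic vector bundles on $\PP^1$ and the variety of linear subspaces contained in two odd-dimensional quadrics}, Math. Z. 280 (2015).

\bibitem[CT06]{CT06} A.-M. Castravet and J. Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. 142 (2006).

\bibitem[CLO16]{CLO16} I. Coskun, J. Lesieutre and J. C. Ottem, \emph{Effective cones of cycles on blow-ups of projective space}, Algebra Number Theory 10 (2016).

\bibitem[DELV11]{DELV11} O. Debarre, L. Ein, R. Lazarsfeld and C. Voisin, \emph{Pseudoeffective and nef classes on abelian varieties}, Compos. Math. 147 (2011).

\bibitem[Dol12]{Dol12} I. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

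\bibitem[EG98]{EG98} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).

\bibitem[FL17]{FL17} M. Fulger and B. Lehmann, \emph{Positive cones of dual cycle classes}, Algebr. Geom. 4 (2017).

\bibitem[HY19]{HY19} Z. He and L. Yang, \emph{Birational geometry of blow-ups of projective spaces along points and lines}, arXiv:1910.11854.

\bibitem[HL19]{HL19} V. Heu and F. Loray, \emph{Flat rank two vector bundles on genus two curves}, Mem. Amer. Math. Soc. 259 (2019).

\bibitem[Hud05]{Hud05} R. W. H. T. Hudson, \emph{Kummer's quartic surface}, Cambridge University Press, 1905.

\bibitem[Keu97]{Keu97} J. Keum, \emph{Automorphisms of Jacobian Kummer surfaces}, Compositio Math. 107 (1997).

\bibitem[LS15]{LS15} F. Loray and M.-H. Saito, \emph{Lagrangian fibrations in duality on moduli spaces of rank 2 logarithmic connections over the projective line}, Int. Math. Res. Not. (2015).

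\bibitem[MY14]{MY14} H.-B. Moon and S.-B. Yoo, \emph{Birational geometry of the moduli space of rank 2 parabolic vector bundles on a rational curve}, arXiv:1409.6263.

\bibitem[MY17]{MY17} H.-B. Moon and S.-B. Yoo, \emph{Finite generation of the algebra of type A conformal blocks via birational geometry}, arXiv:1709.00519.

\bibitem[MY18]{MY18} H.-B. Moon and S.-B. Yoo, \emph{Finite generation of the algebra of type A conformal blocks via birational geometry II: higher genus}, arXiv:1810.13136.

\bibitem[Muk05]{Muk05} S. Mukai, \emph{Finite generation of the Nagata invariant rings in A-D-E cases}, RIMS preprint 1502, 2005.

\bibitem[Ses26]{Ses26} \emph{Maximal multipoint Seshadri constants and non-polyhedral nef cones}, preprint, arXiv:2612.07738.

\bibitem[Tha96]{Tha96} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).

\bibitem[ZZ26]{ZZ26} Y. Zhang and M. Zhou, \emph{Moduli spaces and the algebra of conformal blocks}, arXiv:2603.17517.

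\end{thebibliography}

\end{document}
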